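\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\CP}{{\mathbb C}\mathrm{P}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\Cs}{{$C^*$-al\-ge\-bra}}
\newcommand{\sh}{{$^*$-ho\-mo\-mor\-phism}}
\newcommand{\dv}{{\mathrm{div}}}
\newcommand{\Dv}{{\mathrm{Div}}}

\title{Divisibility and linear dependence in simple \Cs s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Robert and R\o rdam that simple unital infinite dimensional AH-algebras can have arbitrarily large divisibility numbers, and that a product of such algebras can have a character. Both statements come from one property: any $N$ pairs of elements attain equality in the Cauchy--Schwarz inequality for a common state. The argument also improves the original upper bound on the divisibility numbers.
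\end{abstract}

\section{Introduction}

A state on a unital \Cs{} is a character exactly when its GNS space is one-dimensional, that is, when any two vectors in that space are linearly dependent. A simple \Cs{} other than $\C$ has no such state. It may still happen that any $N$ pairs of elements become linearly dependent in the GNS space of some state, which is allowed to depend on the pairs. This note is based on that weaker property.

Robert and R\o rdam introduced in \cite{RR} two numbers, $\dv_2(A)$ and $\Dv_2(A)$, which measure how hard it is to halve the unit of $A$ in the Cuntz semigroup. For every $N\ge 1$ they constructed a simple unital infinite dimensional AH-algebra $A$ with
\begin{equation}\label{eq:RR}
N<\dv_2(A)\le \Dv_2(A)\le 3N+4,
\end{equation}
see \cite[Theorem 7.9]{RR}. They deduced that the product of a sequence of such algebras can have a character, as can its quotient along every free filter, \cite[Corollary 8.6]{RR}. We prove these two statements in Theorem~\ref{thm:main} and Corollary~\ref{cor:char}, with $2N+3$ in place of $3N+4$.

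The only earlier proof known to us is the original one. It obtains the lower bound in \eqref{eq:RR} from a duality between divisibility and comparability. One tensors with an auxiliary algebra $C((S^2)^N)$, computes the Euler class of a tensor product of bundles, applies a matching criterion from \cite{Ror}, and passes to the limit by the continuity of the functor $\Cu$, \cite{CEI}. The upper bound uses an embedding theorem for vector bundles, \cite{Dup}. The character requires two further results: that $\dv_2=\infty$ forces a character, proved with Glimm's lemma and the projectivity of cones, and a computation of the divisibility numbers of products and their quotients.

None of these steps is needed below. We verify the linear dependence property by a cup product argument. It passes to the inductive limit because the state space is compact, and it gives the lower bound straight from the definition of Cuntz comparison. The upper bound is witnessed by the homogeneous coordinates on $\CP^{2N}$. This is done in Section~\ref{sec:obstruct}. In Section~\ref{sec:products} the same property gives the character, with no reference to the Cuntz semigroup.

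The simplification lies in the argument, not in the examples. Our algebras are Villadsen algebras of the second type, \cite{Vil}, arranged as in \cite[Lemma 7.7]{RR}. The cohomological hypothesis is that of \cite[Proposition 7.4]{RR}, and the first building block occurs in \cite[Example 7.5]{RR}. Lemma~\ref{lm:sections} is the classical cup-length estimate of Lusternik--Schnirelmann theory, in the form used by \v{S}varc, \cite{Sva}. The idea of finding a point at which several off-diagonal entries vanish goes back to Pedersen and Petersen, \cite{PP}. It was applied to sums of commutators by Bice and Farah, \cite{BF}, and, in simple AH-algebras, by Robert, \cite{Rob}. More recently, Toms used forced degeneracy of bundle maps to study uniform property $\Gamma$, \cite{Toms}, and Elliott, Li and Niu found simple AH-algebras that are not singly generated, \cite{ELN}. The latter result also follows from our argument (Remark~\ref{rem:almost}). We claim no novelty for it, and have not compared the two proofs.

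\section{Preliminaries}\label{sec:prelim}

Let $A$ be a unital \Cs, viewed as the upper left corner of $A\otimes\cK$. For positive $a,b\in A\otimes \cK$, write $a\precsim b$ if $a$ is a norm limit of elements $d^*bd$. The Cuntz semigroup $\Cu(A)$ consists of the equivalence classes $\langle a\rangle$ for this preorder, with addition given by direct sum. Following \cite{RR}, $\dv_2(A)$ is the least $n$ for which there are $x_1,\dots,x_n\in\Cu(A)$ with
\begin{equation}\label{eq:div}
2x_j\le\langle 1_A\rangle\le x_1+\cdots+x_n,\qquad j=1,\dots,n,
\end{equation}
and $\Dv_2(A)$ is the least $n$ for which this can be done with $x_1=\cdots=x_n$. Either number is $\infty$ if there is no such $n$. Clearly $\dv_2(A)\le\Dv_2(A)$.

Vector bundles are complex and carry Hermitian metrics, and sections are continuous. We write $\theta$ for the trivial line bundle and $mL$ for the direct sum of $m$ copies of $L$. Cohomology has integer coefficients. We use three textbook facts, see \cite[\S 14]{MS} and \cite[Section 3.2]{Hat}.
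\begin{itemize}
\item[(T1)] The Chern classes $c_i(E)\in H^{2i}(X)$ of a bundle over a paracompact space are natural, and vanish when $i$ exceeds the rank of $E$. The total Chern class satisfies $c(E\oplus F)=c(E)c(F)$ and $c(\theta)=1$.
\item[(T2)] Let $X=\CP^{d_1}\times\cdots\times\CP^{d_n}$. Let $L_k$ be the pull-back to $X$ of the hyperplane bundle (the dual of the tautological line bundle) on the $k$th factor, and put $h_k=c_1(L_k)$. Then $H^*(X)=\Z[h_1,\dots,h_n]/(h_1^{d_1+1},\dots,h_n^{d_n+1})$.
\item[(T3)] For open sets $U,V\subseteq X$ there is a cup product $H^*(X,U)\times H^*(X,V)\to H^*(X,U\cup V)$, compatible with the cup product on $H^*(X)$.
\end{itemize}

\section{Linear dependence as an obstruction}\label{sec:obstruct}

We first name the property from the introduction and show that it obstructs divisibility. For a state $\rho$ on $A$ and $a,b\in A$, consider the Gram matrix
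\[
G_\rho(a,b)=\begin{pmatrix}\rho(a^*a)&\rho(a^*b)\\ \rho(b^*a)&\rho(b^*b)\end{pmatrix}.
\]

\begin{definition}
A unital \Cs{} $A$ is \emph{$N$-degenerate} if for all $a_1,b_1,\dots,a_N,b_N$ in $A$ there is a state $\rho$ on $A$ such that $G_\rho(a_j,b_j)$ is singular for every $j$.
\end{definition}

\begin{lemma}\label{lm:lower}
If $A$ is $N$-degenerate, then $\dv_2(A)>N$.
\end{lemma}

\begin{proof}
Suppose that $\dv_2(A)\le N$. After adding zeros if necessary, \eqref{eq:div} holds with $n=N$. Write $x_j=\langle f_j\rangle$. Since $1_A\precsim f_1\oplus\cdots\oplus f_N$, there are $d_j\in(A\otimes\cK)1_A$ such that the positive elements $g_j=d_j^*f_jd_j\in A$ satisfy
\[
\|1_A-(g_1+\cdots+g_N)\|<1/2 .
\]
Since $g_j\oplus g_j\precsim f_j\oplus f_j\precsim 1_A$, there are rows $v_j=(a_j,b_j)\in M_{1,2}(A)$ with
\[
\|v_j^*v_j-g_j\oplus g_j\|<1/(2N).
\]
Let $\rho$ be any state on $A$. By the first estimate, $\rho(g_j)>1/(2N)$ for some $j$. Applying $\rho$ entrywise is a contraction $M_2(A)\to M_2(\C)$, so the second estimate gives $\|G_\rho(a_j,b_j)-\rho(g_j)1_2\|<\rho(g_j)$. Hence $G_\rho(a_j,b_j)$ is invertible. Thus $A$ is not $N$-degenerate.
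\end{proof}

\noindent The next lemma is our source of singular Gram matrices.

\begin{lemma}\label{lm:sections}
Let $E$ be a vector bundle of rank $r\ge2$ over a compact manifold $X$, with $c_{r-1}(E)^N\ne0$. For any sections $s_1,t_1,\dots,s_N,t_N$ of $E$ there is a point $x\in X$ such that $s_j(x)$ and $t_j(x)$ are linearly dependent for every $j$.
\end{lemma}

\begin{proof}
Let $U_j$ be the open set where $s_j$ and $t_j$ are linearly independent. Over $U_j$ we have $E\cong 2\theta\oplus F_j$ with $F_j$ of rank $r-2$. By (T1), the class $c_{r-1}(E)$ restricts to $c_{r-1}(F_j)=0$ on $U_j$, so it lifts to $H^*(X,U_j)$. By (T3), the non-zero class $c_{r-1}(E)^N$ lifts to $H^*(X,U_1\cup\cdots\cup U_N)$. As $H^*(X,X)=0$, the sets $U_j$ do not cover $X$.
\end{proof}

\subsection*{Simple AH-algebras with large divisibility numbers}

Fix $N\ge1$ and put $m_k=2\cdot 3^{k-1}$. For $n\ge1$, and with $L_k$ as in (T2), let
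\[
X_n=\CP^{Nm_1}\times\cdots\times\CP^{Nm_n},\qquad
E_n=\theta\oplus m_1L_1\oplus\cdots\oplus m_nL_n .
\]
The bundle $E_n$ has rank $3^n$. Let $A_n$ be the \Cs{} of its endomorphisms. Thus $A_n\cong q_n(C(X_n)\otimes\cK)q_n$ for a projection $q_n$ representing $E_n$.

Choose a sequence in the compact metrizable space $\prod_{k=1}^\infty\CP^{Nm_k}$ that visits each non-empty open set infinitely often, and let $z_n\in X_n$ consist of the first $n$ coordinates of its $n$th term. Identify the fibre of $E_n$ at $z_n$ unitarily with $\C^{3^n}$, and let $\pi_n\colon X_{n+1}\to X_n$ be the coordinate projection. Since $m_{n+1}=2\cdot3^n$, we have $E_{n+1}=\pi_n^*E_n\oplus(\C^{3^n}\otimes 2L_{n+1})$. We therefore get a unital injective \sh
\[
\varphi_n\colon A_n\to A_{n+1},\qquad \varphi_n(f)=(f\circ\pi_n)\oplus\big(f(z_n)\otimes 1\big).
\]
Let $A^{(N)}$ be the inductive limit, and regard each $A_n$ as a subalgebra of it. This is a separable unital AH-algebra, and it is infinite dimensional because it contains $C(X_1)$.

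\begin{lemma}\label{lm:limit}
The \Cs{} $A^{(N)}$ is simple and $N$-degenerate.
\end{lemma}

\begin{proof}
A non-zero closed ideal of $A^{(N)}$ contains a non-zero element $f$ of some $A_k$. For $n\ge k$, the image $f_n$ of $f$ in $A_n$ has the pull-back of $f$ as a direct summand. By the choice of the points, $f_n(z_n)\ne0$ for some $n\ge k$. Then $\varphi_n(f_n)$ vanishes nowhere on $X_{n+1}$, so it generates $A_{n+1}$ as an ideal. The given ideal therefore contains the unit, and $A^{(N)}$ is simple.

By (T1) we have $c(E_n)=\prod_{k=1}^n(1+h_k)^{m_k}$. As $m_1+\cdots+m_n=3^n-1$, (T2) gives
\[
c_{3^n-1}(E_n)^N=h_1^{Nm_1}\cdots h_n^{Nm_n}\ne0 .
\]
Let $\xi$ be the constant unit section of the summand $\theta$ of $E_n$, and let $a_1,b_1,\dots,a_N,b_N\in A_n$. By Lemma~\ref{lm:sections} there is $x\in X_n$ such that $a_j(x)\xi(x)$ and $b_j(x)\xi(x)$ are linearly dependent for every $j$. Extend the vector state on $A_n$ given by $\xi(x)$ to a state $\rho$ on $A^{(N)}$. Then $G_\rho(a_j,b_j)$ is the Gram matrix of these two vectors, and so it is singular.

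Finally, the function $(\rho,a,b)\mapsto\det G_\rho(a,b)$ is jointly continuous for the weak$^*$ topology on states and the norm topology on $A^{(N)}$. Since the state space is compact, the $2N$-tuples that admit a state as required form a closed set. This set contains all tuples from $\bigcup_n A_n$, hence all tuples from $A^{(N)}$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $N\ge1$, the simple unital infinite dimensional AH-algebra $A=A^{(N)}$ satisfies
\[
N<\dv_2(A)\le\Dv_2(A)\le 2N+3 .
\]
\end{theorem}

\begin{proof}
The lower bound follows from Lemmas~\ref{lm:lower} and~\ref{lm:limit}.

For the upper bound, let $e,p,p'\in A_1$ be the projections onto the three summands of $E_1=\theta\oplus L_1\oplus L_1$. Then $p$ is equivalent to $p'$. The homogeneous coordinates on $X_1=\CP^{2N}$ are $2N+1$ sections of $L_1$ with no common zero. View them as bundle maps $\theta\to L_1$, that is, as elements $w_0,\dots,w_{2N}$ of $pA_1e$. After rescaling by a positive function we have $\sum_i w_i^*pw_i=e$. Hence $\langle e\rangle\le(2N+1)\langle p\rangle$, and
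\[
2\langle p\rangle\le\langle 1_A\rangle=\langle e\rangle+2\langle p\rangle\le(2N+3)\langle p\rangle .\qedhere
\]
\end{proof}

\section{Products and ultraproducts}\label{sec:products}

For a free filter $\omega$ on $\N$, let $\prod_\omega A^{(k)}$ be the quotient of the \Cs{} $\prod_{k=1}^\infty A^{(k)}$ of bounded sequences by the ideal of sequences whose norms tend to zero along $\omega$. The following is a consequence of Lemma~\ref{lm:limit} alone. The compactness argument is the one used for almost characters in \cite[Propositions 8.8 and 8.9]{RR}.

\begin{corollary}\label{cor:char}
The product $\prod_{k=1}^\infty A^{(k)}$ of the simple unital infinite dimensional AH-algebras $A^{(k)}$ has a character. So does $\prod_\omega A^{(k)}$, for every free filter $\omega$ on $\N$.
\end{corollary}

\begin{proof}
Every free filter is contained in a free ultrafilter, and characters pull back along quotient maps. It therefore suffices to treat $B=\prod_\omega A^{(k)}$ with $\omega$ a free ultrafilter. For $b\in B$, let $K_b$ be the weak$^*$ closed set of states $\rho$ on $B$ with
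\[
\det G_\rho(1,b)=\rho(b^*b)-|\rho(b)|^2=0 .
\]
Let $b_1,\dots,b_N\in B$ be represented by bounded sequences $(b_{j,k})_k$. For each $k\ge N$, Lemma~\ref{lm:limit} provides a state $\rho_k$ on $A^{(k)}$ such that $\det G_{\rho_k}(1,b_{j,k})=0$ for $j=1,\dots,N$. The state $(a_k)_k\mapsto\lim_\omega\rho_k(a_k)$ on $B$ then belongs to $K_{b_1}\cap\cdots\cap K_{b_N}$. By compactness, some state $\rho$ belongs to every $K_b$. Polarization gives $\rho(a^*b)=\overline{\rho(a)}\rho(b)$ for all $a,b\in B$, so $\rho$ is a character.
\end{proof}

\begin{remark}[Almost characters]\label{rem:almost}
Let $u_1,\dots,u_N$ be unitaries in $A^{(N)}$. Applying Lemma~\ref{lm:limit} to the pairs $(1,u_j)$ gives a state $\rho$ with $|\rho(u_j)|=1$ for all $j$. Thus, for $N\ge2$, the single algebra $A^{(N)}$ has $(N,\varepsilon)$-characters in the sense of \cite[Definition 8.7]{RR} for all $\varepsilon>0$ at once.

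The GNS vector of $\rho$ is an eigenvector for each $u_j$ and each $u_j^*$, so $\rho$ restricts to a character of $C^*(u_1,\dots,u_N)$. Hence $A^{(N)}$ is not generated by $N$ unitaries. Any algebra $C^*(1,g)$ is generated by the two unitaries $\exp(it\,\mathrm{Re}\,g)$ and $\exp(it\,\mathrm{Im}\,g)$, for small $t>0$. So $A^{(2)}$ is not singly generated, which recovers \cite[Theorem 1.1]{ELN}.
\end{remark}

{\small
\begin{thebibliography}{ELN26}

\bibitem[BF13]{BF}
T.~Bice and I.~Farah, \emph{Traces, ultrapowers and the Pedersen--Petersen $C^*$-algebras}, arXiv:1307.0111, 2013.

\bibitem[CEI08]{CEI}
K.~T. Coward, G.~A. Elliott, and C.~Ivanescu, \emph{The Cuntz semigroup as an invariant for $C^*$-algebras}, J. Reine Angew. Math. \textbf{623} (2008), 161--193.

\bibitem[Dup76]{Dup}
M.~J. Dupr\'e, \emph{Classifying Hilbert bundles. II}, J. Funct. Anal. \textbf{22} (1976), 295--322.

\bibitem[ELN26]{ELN}
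G.~A. Elliott, C.~G. Li, and Z.~Niu, \emph{A simple separable $C^*$-algebra which is not singly generated}, arXiv:2608.13707, 2026.

\bibitem[Hat02]{Hat}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[MS74]{MS}
J.~W. Milnor and J.~D. Stasheff, \emph{Characteristic classes}, Annals of Mathematics Studies, no.~76, Princeton University Press, 1974.

\bibitem[PP70]{PP}
G.~K. Pedersen and N.~H. Petersen, \emph{Ideals in a $C^*$-algebra}, Math. Scand. \textbf{27} (1970), 193--204.

\bibitem[Rob13]{Rob}
L.~Robert, \emph{Nuclear dimension and sums of commutators}, arXiv:1309.0498, 2013.

\bibitem[R{\o}r03]{Ror}
M.~R{\o}rdam, \emph{A simple $C^*$-algebra with a finite and an infinite projection}, Acta Math. \textbf{191} (2003), 109--142.

\bibitem[RR11]{RR}
L.~Robert and M.~R{\o}rdam, \emph{Divisibility properties for $C^*$-algebras}, arXiv:1106.5523, 2011. Statement numbers refer to the version of June 2011.

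\bibitem[\v{S}va66]{Sva}
A.~S. \v{S}varc, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. (2) \textbf{55} (1966), 49--140.

\bibitem[Tom26]{Toms}
A.~S. Toms, \emph{Schubert calculus and uniform property $\Gamma$}, arXiv:2606.12188, 2026.

\bibitem[Vil99]{Vil}
J.~Villadsen, \emph{On the stable rank of simple $C^*$-algebras}, J. Amer. Math. Soc. \textbf{12} (1999), 1091--1102.

\end{thebibliography}
}

\end{document}
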